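\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\inte}{int}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{Icosahedral spheres and fibred 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The icosahedron is the only Platonic solid for which it is unknown whether it is the type of all facets of some convex 4--polytope. This paper solves the topological form of this problem of Perles and Shephard: the 3--sphere, and indeed every 3--manifold, has a decomposition into combinatorial icosahedra in which any two cells meet in a common face. It follows that the 600--cell is the prototile of a topological face-to-face tiling of $\RR^4.$ The proof combines a curvature condition on angles with the virtual fibring of hyperbolic 3--manifolds.
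\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Let $P$ be a convex 3--polytope. A cell decomposition of a manifold is \emph{polyhedral} (or strongly regular) if any two of its closed cells meet in a common face, which may be empty. The boundary of a convex 4--polytope is an example. One may ask whether the 3--sphere has a polyhedral decomposition in which every 3--cell is combinatorially equivalent to $P.$ The main result of this paper gives a positive answer when $P$ is the icosahedron.

The question goes back to Perles and Shephard \cite{PS}, who studied convex polytopes whose facets all have one combinatorial type, and used angle sums to show that some types do not occur. Barnette \cite{Ba} obtained obstructions for shellable spheres. Schulte \cite{Sc1} found purely topological ones, which exclude the cuboctahedron and the icosidodecahedron. The tetrahedron, cube, octahedron and dodecahedron are facets of regular 4--polytopes, but the case of the icosahedron is a long-standing open problem; see \cite{Ka, Sc2}. Gr\"unbaum, Mani-Levitska and Shephard \cite{GMS} tiled $\RR^3$ face-to-face by combinatorial icosahedra, and there are closed hyperbolic manifolds tiled by regular ones \cite{Ev}. To the author's knowledge, no polyhedral decomposition of $S^3$ into icosahedra was known.

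There are reasons to doubt that one exists. Each edge of such a decomposition lies in at least three cells. If all dihedral angles are declared to be $2\pi/3,$ one therefore obtains a piecewise hyperbolic metric on $S^3$ with angle sum at least $2\pi$ around every edge. Moreover, the face numbers satisfy $f_2=10f_3,$ $f_1=f_0+9f_3$ and $f_0\le f_3.$ So the average edge degree is less than $10/3,$ and the \emph{fatness} $(f_1+f_2)/(f_0+f_3)$ of \cite{EKZ} is at least $10.$

\begin{theorem}\label{thm:main}
There is a polyhedral decomposition of $S^3$ in which one 3--cell is a tetrahedron and all other 3--cells are combinatorial icosahedra.
\end{theorem}

The complement of the tetrahedron is a subdivision of a tetrahedron into icosahedra which leaves the boundary unchanged. It can be inserted into any triangulation.

\begin{corollary}\label{cor:manifolds}
Every 3--manifold, and in particular $S^3,$ has a polyhedral decomposition into combinatorial icosahedra.
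\end{corollary}

Schulte \cite{Sc2} asks whether space can be tiled by icosahedra from finitely many congruence classes, and notes that the tiling properties of the 600--cell are unknown. For topological tiles, both questions are answered by the following.

\begin{corollary}\label{cor:tilings}
\leavevmode
\begin{enumerate}
\item Euclidean 3--space has a periodic face-to-face tiling by piecewise linear copies of the icosahedron which fall into finitely many congruence classes.
\item $\RR^4$ has a locally finite face-to-face tiling by topological 600--cells.
\end{enumerate}
\end{corollary}

\begin{remark}
The cells constructed here are not claimed to be convex, and the problem of Perles and Shephard for convex 4--polytopes is not settled by this paper. Corollary \ref{cor:manifolds} shows that, in contrast with the cuboctahedron, the icosahedron cannot be excluded by an argument which is valid for all polyhedral spheres. The proof gives no bound on the number of cells.
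\end{remark}

The proof starts from a fibred hyperbolic manifold tiled by icosahedra. Long pieces of its infinite cyclic cover are closed up to a 3--sphere with a bounded number of tetrahedra. A product region was closed up in a similar spirit in the construction of fat spheres by Eppstein, Kuperberg and Ziegler \cite{EKZ}. The main step is to remove the tetrahedra. Two such spheres are cut open along isomorphic chains of cells and glued together. Each chain swallows the tetrahedra of its own sphere, at places where the other chain runs through the hyperbolic region. A related phenomenon, a polyhedral metric on $S^3$ with all edge angles at least $2\pi,$ is due to Panov (see \cite{AKP}).

\subsection*{Outline of the paper}

Section \ref{sec:prelim} collects facts about cell complexes, the regular icosahedron and finite covers. Section \ref{sec:chains} introduces chains of icosahedra and the operation of gluing along them. The fibred manifold is built in Section \ref{sec:fibred}, and the results stated above are proved in Section \ref{sec:proofs}.


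\section{Preliminaries}
\label{sec:prelim}

\subsection{Cell complexes}
\label{subsec:complexes}

We work in the piecewise linear category. A \emph{cell complex} is a locally finite regular CW complex in which each closed cell, together with its faces, is a homeomorphic copy of a convex polytope. If every cell is a face of a top-dimensional one, then it suffices to check polyhedrality on top-dimensional cells. A subcomplex is \emph{full} if every closed cell meets it in a face.

\begin{lemma}\label{lem:full}
Let $X=X_1\cup X_2,$ where $X_1$ and $X_2$ are polyhedral subcomplexes and $X_1\cap X_2$ is full in $X_2.$ Then $X$ is polyhedral.
\end{lemma}

\begin{proof}
If $\sigma$ is a cell of $X_1$ and $\tau$ is a cell of $X_2,$ then $\sigma\cap\tau=\sigma\cap(\tau\cap X_1)$ is an intersection of two cells of $X_1.$
\end{proof}

Closed 3--cells are called \emph{tiles}. Their 2--faces will always be triangles. The \emph{star} $\St(v)$ of a vertex is the union of the tiles containing it. A \emph{gallery} is a sequence of tiles in which consecutive tiles share a triangle. A set of tiles is \emph{strongly connected} if any two of its members are joined by a gallery in the set. Polyhedrality is preserved if a tile is replaced by the cone on its boundary, or if a triangle between two tetrahedra is stellarly subdivided.

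Two standard facts are used. First, a triangulation of the boundary of a compact 3--manifold extends to a triangulation of the manifold \cite{Ar}. Stellar subdivision of all simplices not in the boundary then makes the boundary full. Second, a compact subpolyhedron of a finite simplicial complex becomes a subcomplex after a subdivision, and this subdivision can be chosen to leave unchanged a given subcomplex disjoint from the subpolyhedron.

\subsection{Angles of the icosahedron}
\label{subsec:angles}

Regular icosahedra with dihedral angle $2\pi/3$ tile $\HH^3.$ The symmetry group $\Gamma$ of this tiling acts transitively on flags, and contains the reflection in the perpendicular bisector of each edge. The link of a vertex is the regular dodecahedral tiling of the unit sphere. It is centrally symmetric, so every edge prolongs to a line in the 1--skeleton. Its edge length $\ell=\arccos(\sqrt5/3)$ satisfies $\pi/5<\ell<\pi/3.$

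Let $\theta$ be the angle between the centres of two distinct faces of a regular icosahedron, seen from its centre. Then $\cos\theta\in\{\pm\sqrt5/3,\pm1/3,-1\}.$ Call the faces \emph{distant} if $\cos\theta\le-1/3,$ and say that they make the \emph{tetrahedral angle} if $\cos\theta=-1/3.$ The following is read off from the icosahedron.
\begin{enumerate}
\item[(i)] Faces containing antipodal vertices are distant. Each face at a vertex makes the tetrahedral angle with some face at the antipodal vertex.
\item[(ii)] If $F$ and $F'$ make the tetrahedral angle, then so do any two of the following four faces: $F,$ and the three images of $F'$ under the rotations about $F.$
\end{enumerate}

\begin{lemma}\label{lem:distant}
In a tile of $\HH^3,$ the outer half-spaces of two distant faces have disjoint closures in $\HH^3\cup\partial\HH^3.$
\end{lemma}

\begin{proof}
Let $r$ be the inradius. In the hyperboloid model, the outer unit normals of two faces have inner product $1-(1-\cos\theta)\cosh^2r.$ For adjacent faces this equals $1/2,$ whence $\cosh^2r=3/(6-2\sqrt5)>3/2.$ For distant faces it is therefore less than $-1.$
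\end{proof}

\subsection{Finite covers}

The next statement summarises consequences of the work of Agol \cite{Ag2} and Haglund and Wise \cite{HW}; see also \cite{AFW}. Part (1) is subgroup separability in the form given by Scott \cite{Sco}. Part (3) uses \cite[Theorem 5.1]{Ag1}.

\begin{theorem}\label{thm:agol}
Let $N$ be a closed orientable hyperbolic 3--manifold with universal cover $\widetilde N,$ and let $K<\pi_1(N)$ be finitely generated.
\begin{enumerate}
\item Each compact subset of $\widetilde N/K$ embeds in $\widetilde N/G$ for some finite index subgroup $G$ containing $K.$
\item If $K$ is free, then it is a retract of a finite index subgroup.
\item For each non-zero $\xi\in H^1(N;\QQ)$ there is a finite cover of $N$ in which the pull-back of $\xi$ is a limit of rational fibred classes.
\end{enumerate}
\end{theorem}

We also use Perelman's geometrisation theorem, and the fact that a closed orientable 3--orbifold without bad 2--suborbifolds is finitely covered by a manifold \cite[Corollary 1.3]{BLP}. The reference for curvature bounds is \cite{BH}.


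\section{Chains of icosahedra}
\label{sec:chains}

\subsection{Blocks and words}

Glue disjoint icosahedra along some pairs of faces, and call the glued faces \emph{necks}. The result is \emph{thin} if it is connected and any two necks of the same icosahedron are distant. Distant faces are disjoint, so a thin complex is a manifold with boundary whose tiles meet only along necks. A \emph{chain} is a thin complex whose dual graph is a finite path. It is a 3--ball.

\begin{lemma}\label{lem:block}
The tetrahedron $abcd$ has a subdivision into icosahedra $I_1,\dots,I_{12}$ which has simplicial 2--skeleton and leaves the boundary unchanged. It contains triangles $F_0=abc,$ $F_1,\dots,F_{11},$ $F_{12}=bcd$ such that $F_{k-1}$ and $F_k$ are distant faces of $I_k$ for all $k,$ and make the tetrahedral angle for $k=1,3,12.$
\end{lemma}

This subdivision is not polyhedral.

\begin{proof}
Glue two icosahedra by the identity along the fifteen faces which miss a given vertex. The result is a ball bounded by the suspension of a pentagon, with one pole in each icosahedron. Call it a \emph{lens}. A gallery can enter the lens through any face at one pole, cross to the other icosahedron through any face at the antipodal vertex, and leave through any face at the other pole.

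Divide a triangle into three pentagons by joining an interior point to the corners by paths with two edges. Suspending, one divides a triangular bipyramid into three lenses with common poles. Traverse the lenses in turn, passing from one to the next through a triangle at the pole last reached. This gives a gallery through all six icosahedra. It enters through any given face at one pole, and leaves through any given face at the other pole over a different side of the triangle.

Let $o$ be an interior point of $abcd.$ The tetrahedron is the union of the bipyramid with equator $oac$ and poles $b,d,$ and the bipyramid with equator $obd$ and poles $a,c.$ Traverse the first from $abc$ to $oad,$ and the second from $oad$ to $bcd.$

When a bipyramid is divided into lenses, or a lens into icosahedra, every new edge and triangle contains a new vertex. It follows that the 2--skeleton is simplicial. The claims about angles follow from (i), since $F_1,$ $F_3$ and $F_{11}$ may be chosen freely among the faces at a vertex.
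\end{proof}

The \emph{block} $\B$ is the chain obtained by gluing $I_1,\dots,I_{12}$ along $F_1,\dots,F_{11}$ only. It has an \emph{entry face} $abc$ and an \emph{exit face} $bcd.$ It is oriented by its natural map to the oriented tetrahedron $(a,b,c,d).$

There are three ways to glue the exit face of one block to the entry face of another so that the orientations agree: $(b,c,d)$ is matched with a cyclic permutation of $(a,b,c).$ Index them by $\ZZ/3$ and call them \emph{letters}. A word $w$ with $m-1$ letters determines an oriented chain $\C(w)$ of $m$ blocks.

Suppose a gallery of tetrahedra in an oriented manifold enters and leaves each tetrahedron through distinct faces. Each tetrahedron then has a unique positive labelling $(a,b,c,d)$ with entry face $abc$ and exit face $bcd.$ Inserting the subdivision of Lemma \ref{lem:block} turns the gallery into the image of a chain $\C(w).$ We say that the gallery \emph{spells} $w.$

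\begin{lemma}\label{lem:gallery}
Let $\K$ be a finite, strongly connected set of tetrahedra in a polyhedral 3--manifold. Let $F\neq F'$ be triangles, each lying in exactly one member of $\K.$ After at most $|\K|$ stellar subdivisions of triangles between members of $\K,$ there is a gallery which enters through $F,$ visits each of the resulting tetrahedra once, and leaves through $F'.$
\end{lemma}

\begin{proof}
Start with any gallery from $F$ to $F'$ without repetitions. Suppose it visits $\sigma$ but misses an adjacent member $\tau$ of $\K.$ Subdivide their common triangle. This splits them into $\sigma_1,\sigma_2,\sigma_3$ and $\tau_1,\tau_2,\tau_3,$ with $\sigma_i$ adjacent to $\tau_i.$ Number them so that the entry and exit faces of $\sigma$ lie in $\sigma_1$ and $\sigma_2.$ Replace $\sigma$ by $\sigma_1,\tau_1,\tau_2,\tau_3,\sigma_3,\sigma_2.$ The number of missed tetrahedra drops by one.
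\end{proof}

\subsection{Gluing along a chain}

\begin{definition}
Let $\C$ be a chain, $X$ a cell decomposition of $S^3$ with simplicial 2--skeleton, and $f\co\C\to X$ a map taking distinct tiles isomorphically to distinct tiles. The remaining tiles of $X$ are called \emph{outer}. The pair $(X,f)$ is a \emph{host} for $\C$ if each outer tile meets every other outer tile, and every simplex of the 2--skeleton, in a common face.

A tile $C$ of $\C$ is \emph{clean} for $f$ if the following hold.
\begin{enumerate}
\item[(C1)] $f^{-1}(f(x))=\{x\}$ for each point $x$ of $C$ or of a tile adjacent to $C.$
\item[(C2)] If an outer tile $Q$ meets $f(C),$ then $f^{-1}(Q)$ is a simplex.
\item[(C3)] If, in addition, $Q$ and another outer tile $R$ share a vertex which is not in $f(\C),$ then $f^{-1}(Q\cup R)$ lies in a single tile of $\C.$
\end{enumerate}
\end{definition}

The map $f$ is injective on $\inte\C,$ and $f(\inte\C)$ is disjoint from $f(\partial\C).$ It need not be injective on $\partial\C.$

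\begin{proposition}\label{pro:exchange}
Let $(X,f)$ and $(X',f')$ be hosts for $\C$ such that each tile of $\C$ is clean for $f$ or for $f'.$ Let $Y$ be obtained from $W=X\setminus f(\inte\C)$ and $W'=X'\setminus f'(\inte\C)$ by identifying $f(x)$ with $f'(x)$ for all $x\in\partial\C.$ Then $Y$ is a polyhedral decomposition of $S^3$ whose tiles are the outer tiles of $X$ and $X'.$
\end{proposition}

\begin{proof}
By (C1), each point of $\partial\C$ is alone in its fibre under $f$ or under $f'.$ Hence each class of points of $\partial\C$ identified in $Y$ is a fibre of $f$ or a fibre of $f'.$

\emph{$Y$ is a 3--sphere.} Consider a class $\{x_1,\dots,x_k\}.$ After exchanging the hosts if necessary, it is a fibre of $f,$ and each $x_i$ lies in a tile which is clean for $f'.$ By (C1), a neighbourhood of $f'(x_i)$ in $W'$ is a half-ball whose flat face is a neighbourhood of $x_i$ in $\partial\C.$ So a neighbourhood of the class in $Y$ is obtained from a neighbourhood of $f(x_1)$ in $X$ by replacing $k$ half-balls of $\C$ with half-balls having the same flat faces. Thus $Y$ is a closed manifold.

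The double mapping cylinder $W\cup(\partial\C\times[0,1])\cup W'$ is the connected sum of $X$ and $X',$ hence a 3--sphere. Collapsing the intervals maps it onto $Y,$ and the preimages of points are trees. So $Y$ is simply connected \cite{Sm}, and $Y\cong S^3.$

\emph{Tiles from the same host.} Let $Q$ be an outer tile of $X.$ Suppose first that $f^{-1}(Q)$ meets no tile which is clean for $f.$ Then it lies in tiles which are clean for $f',$ so no point of $Q$ is identified with another point of $W.$ Hence $Q$ embeds in $Y,$ and its intersections with the other outer tiles of $X$ are unchanged. Otherwise $\sigma=f^{-1}(Q)$ is a simplex by (C2). As $f'$ is injective on $\sigma,$ the tile $Q$ again embeds in $Y.$

Let $R$ be a second outer tile of the latter kind, and put $\tau=f^{-1}(R).$ In $Y,$ the two tiles meet in the union of the images of $Q\cap R$ and $f'(\sigma)\cap f'(\tau).$ Both sets are common faces, so it suffices to show that one contains the other.

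If $Q\cap R$ has a vertex outside $f(\C),$ then $f'$ is injective on $\sigma\cup\tau$ by (C3). So $f'(\sigma)\cap f'(\tau)=f'(\sigma\cap\tau),$ which is identified with a subset of $Q\cap R.$ If not, then all vertices of $Q\cap R$ lie in the face $f(\sigma)$ of $Q.$ So $Q\cap R=f(\sigma\cap\tau),$ which is identified with a subset of $f'(\sigma)\cap f'(\tau).$ The same arguments apply to $X'.$

\emph{Tiles from different hosts.} Let $Q\subset X$ and $R\subset X'$ be outer tiles. Since classes are fibres, they meet in $Y$ in the image of $f^{-1}(Q)\cap f'^{-1}(R).$ If this set is non-empty, it meets a tile which is clean for one of the maps, say $f.$ Then $\sigma=f^{-1}(Q)$ is a simplex, and the intersection is the image of $f'(\sigma)\cap R.$ This is a common face because $(X',f')$ is a host.
\end{proof}


\section{A fibred manifold in which every word can be spelt}
\label{sec:fibred}

A union $A$ of tiles in a polyhedral 3--manifold is \emph{insulated} if
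\begin{enumerate}
\item[(I1)] each tile not in $A$ meets $A$ in a face, and
\item[(I2)] for each vertex $v\notin A,$ the set $\St(v)\cap A$ lies in a single tile of $A.$
\end{enumerate}
The purpose of this section is to prove the following.

\begin{proposition}\label{pro:runs}
There is a closed oriented connected surface $S$ and a polyhedral decomposition of $S\times\RR$ into icosahedra, invariant under a homeomorphism $t$ which raises the height $h\co S\times\RR\to\RR$ by a constant $\lambda>0.$ Moreover, there is a $t$--invariant family of maps $\C(w)\to S\times\RR,$ called \emph{runs}, each with a \emph{direction} $\varepsilon=\pm1$ and a \emph{sign} $\delta=\pm1,$ such that the following hold.
\begin{enumerate}
\item Runs of all four types $(\varepsilon,\delta)$ exist. Each run is an isomorphism onto a union of tiles, and preserves orientation if and only if $\delta=1.$
\item A run can be prolonged at either end by one block, using any prescribed letter, to a run of the same type.
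\item There is a constant $c$ such that along any $m$ consecutive blocks of a run, the height changes by an amount within $m/100+c$ of $\varepsilon m.$
\item Two runs of different types are disjoint, and their union is insulated.
\end{enumerate}
\end{proposition}

\subsection{Tracks}

Glue the exit face of $\B$ to its entry face by one of the letters. Let $\rho$ be the rotation of order three of $I_{12}\cup I_1$ about the new neck, which is called the \emph{junction}. Take three copies of $I_2\cup\dots\cup I_{11},$ called \emph{branches}. Attach the $j$-th branch to $I_{12}\cup I_1$ by the original gluing maps followed by $\rho^j.$ The resulting oriented complex is a \emph{track}. It is thin by Lemma \ref{lem:block} and (ii).

The three branches give three maps $\beta_j$ from $\B$ to the track, where $\beta_j$ equals $\rho^j$ on $I_1$ and $I_{12}.$ For fixed $i,$ each letter occurs for exactly one $j$ as the gluing of the exit face of $\beta_i$ to the entry face of $\beta_j.$ The same is true with $i$ and $j$ exchanged. So for any $w,$ the $\beta_j$ combine to a map from $\C(w)$ to the track. Such a map, or its lift to a covering space, is called a \emph{run}. Runs can be prolonged at either end by any letter.

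Take four tracks, indexed by the pairs $(\varepsilon,\delta),$ and join them in a row by three \emph{connectors}. A connector is a chain of ten icosahedra, each entered and left through opposite faces. Its ends are attached to distinct copies of $I_3,$ along faces distant from both necks of $I_3$; such faces exist by (ii). This gives a thin orientable complex $T.$ Choose the attaching maps so that the orientation of the track $(\varepsilon,\delta)$ agrees with a fixed orientation of $T$ exactly when $\delta=1.$

Let $\xi\in H^1(T;\ZZ)$ count signed crossings of the junctions, where a crossing from $I_{12}$ to $I_1$ in the track $(\varepsilon,\delta)$ counts $\varepsilon.$ The universal cover $\widetilde T$ is a tree of icosahedra. A finite connected union of its tiles is called a \emph{subtree}.

\subsection{A branched cover of hyperbolic space}
\label{subsec:branched}

Map one tile of $\widetilde T$ isomorphically to a tile of $\HH^3,$ and continue across the necks. This map is equivariant with respect to a homomorphism $\pi_1(T)\to\Gamma.$ By Lemma \ref{lem:distant} and induction along the tree, the plane of each neck separates the two halves of $\widetilde T,$ and the planes of distinct necks have disjoint closures. So we may regard $\widetilde T$ as a subcomplex of $\HH^3,$ and $\pi_1(T)$ as a subgroup of $\Gamma.$ The plane of a neck meets $\widetilde T$ only in that neck.

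Choose a cyclic order on the vertices of each neck of $T.$ For a neck $xyz$ of $\widetilde T,$ prolong $yx$ beyond $x,$ $zy$ beyond $y,$ and $xz$ beyond $z.$ This gives three disjoint rays in the plane of the neck, with distinct ideal endpoints. For each ray, consider the perpendicular bisector of its $k$-th edge, and the closed half-space beyond it. As $k$ grows, the half-space shrinks to the endpoint of the ray.

All neck planes other than the given one, and all tiles of $\widetilde T$ except two, lie in finitely many half-spaces whose closures miss that endpoint. There are finitely many orbits of rays. Hence, for large $k,$ the half-space of each ray misses $\widetilde T,$ all other neck planes and all other rays. For large $k$ the half-spaces are also pairwise disjoint. Indeed, two of them are separated by a neck plane unless their necks lie in a common tile, and up to the action of $\pi_1(T)$ this leaves finitely many pairs.

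The reflections in the chosen bisectors generate a subgroup $\Gamma_r<\Gamma.$ The region between the bisectors is a strict fundamental domain for $\Gamma_r.$ Let $\Theta_0$ be the $\Gamma_r$--orbit of the union of the boundaries of the necks and the rays, cut off at the bisectors. This is a subgraph of the 1--skeleton. It consists of boundaries of triangles, joined by straight \emph{legs}, with one leg at each corner.

The finitely generated group $H=\langle\Gamma_r,\pi_1(T)\rangle$ acts cocompactly on $\Theta_0\cup\Gamma_r\widetilde T.$ Intersect $H$ with a torsion-free, orientation-preserving subgroup of finite index in $\Gamma,$ and apply Theorem \ref{thm:agol}(1). This gives a torsion-free, orientation-preserving subgroup $\Gamma_1<\Gamma$ of finite index whose translates of $\Theta_0\cup\Gamma_r\widetilde T$ are disjoint, except for those by elements of $H.$ The graph $\Theta=\Gamma_1\Theta_0$ therefore has the same local structure as $\Theta_0,$ and meets $\widetilde T$ exactly in the boundaries of the necks.

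Let $O$ be the orbifold with underlying space $\HH^3/\Gamma_1$ and singular set $\Theta/\Gamma_1,$ where the edges of the triangles have order $2$ and the legs have order $5.$ Its local models are branched covers of balls in $\HH^3.$ Give them the lifted metric.

\begin{lemma}\label{lem:links}
The vertex links of the local models of $O$ are $\CAT(1).$
\end{lemma}

\begin{proof}
Over a vertex not in $\Theta,$ the link is the unit sphere. Over an interior vertex of a leg, it is the spherical suspension of a circle of length $10\pi.$

Over a corner of a triangle, the link $\Lambda$ is the dihedral cover of the unit sphere branched over three points $A,B,C$ with orders $2,2,5.$ Here $C=-A,$ and $B$ has distance $\ell$ from $A.$ The short arc $AB$ lifts to a circle with ten edges, the \emph{equator}. It bounds two discs, each containing one lift of $C,$ called a \emph{pole}. Each lift of $B$ is joined to each pole by exactly one lift of the short arc $BC.$ All cone angles are at least $2\pi,$ so it suffices to exclude closed geodesics of length less than $2\pi.$

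A closed geodesic missing the cone points covers a great circle, so is not that short. Any other short closed geodesic is a union of arcs between cone points. These are edges of the equator, arcs of length $\pi$ from a pole to a lift of $A,$ and arcs of length $\pi-\ell>2\pi/3$ from a pole to a lift of $B.$ If the geodesic misses the poles, then it covers the equator, which has length $10\ell>2\pi.$

Otherwise it consists of two distinct arcs at one pole and a path in the equator joining their ends. If both ends lie over $B,$ they are distinct, and the length is at least $2(\pi-\ell)+2\ell.$ If exactly one does, the length is at least $\pi+(\pi-\ell)+\ell.$ If neither does, it is at least $2\pi.$ Each case is a contradiction.
\end{proof}

By the link condition, $O$ has curvature at most $-1.$ It is therefore developable, and its universal cover $\Omega$ is $\CAT(-1)$ \cite[II.5 and III.$\mathcal G$.2.15]{BH}. In particular $O$ has no bad 2--suborbifolds. So some finite index subgroup $G<\pi_1(O)$ acts freely on $\Omega.$ The closed orientable manifold $\Omega/G$ is aspherical and has word hyperbolic fundamental group. By geometrisation, it admits a hyperbolic structure.

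There is a regular branched covering $\varphi\co\Omega\to\HH^3$ whose deck group acts freely outside $\varphi^{-1}(\Theta).$ It does not increase distances, and it lifts the tiling to a decomposition of $\Omega$ into regular icosahedra. Each tile of $\Omega$ maps isometrically onto a convex set, so it is convex. Two tiles therefore meet in a convex union of faces, which is a single face. Thus $\Omega$ is polyhedral.

Since $\widetilde T\setminus\Theta$ is simply connected, $\widetilde T$ lifts to $\Omega.$ From now on $\widetilde T$ denotes a fixed lift. It is preserved by a subgroup $K<G$ which acts on it as a finite index subgroup of $\pi_1(T).$

\subsection{Insulation}

\begin{lemma}\label{lem:insulated}
Every subtree $A$ of $\widetilde T$ is insulated in $\Omega.$
\end{lemma}

\begin{proof}
For a neck $\Delta$ of $\widetilde T,$ let $\Sigma_\Delta$ be the component of $\varphi^{-1}(\varphi(\Delta))$ containing $\Delta.$ It is a surface in the 2--skeleton, closed as a subset and without boundary, whose vertex links are the equators above. Near each of its points, it is the fixed set of a lift of the reflection in the plane of $\varphi(\Delta).$ So it is locally convex, and hence convex.

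As $\Omega$ is simply connected, $\Sigma_\Delta$ has two sides. It meets $\widetilde T$ only in $\Delta,$ and the two halves of $\widetilde T$ lie on opposite sides. The surfaces of distinct necks are disjoint.

Let $Q$ be a tile not in $A.$ Orient each edge of the dual tree of $A$ towards the side of $\Sigma_\Delta$ containing $Q,$ where $\Delta$ is the corresponding neck. Let the tile $C$ be a sink. For each neck $\Delta$ of $C,$ the part of $A$ beyond $\Delta$ can meet $Q$ only in $\Delta.$ So $Q\cap A=Q\cap C,$ which proves (I1).

Let $v\notin A$ be a vertex. If $v$ lies on none of the surfaces belonging to necks inside $A,$ then all tiles containing $v$ give the same orientation of the tree, and (I2) follows. Otherwise $v\in\Sigma_\Delta\setminus\Delta$ for some neck $\Delta$ inside $A.$ We claim that $Q\cap A\subseteq\Delta$ for every tile $Q$ containing $v.$

Let $C$ be the tile at $\Delta$ on the side of $Q.$ The surface $\Sigma_\Delta,$ and hence $Q,$ lies on the side of $C$ with respect to every other neck of $C.$ So $C$ is a sink. Suppose that $Q\cap C$ has a vertex $x\notin\Delta.$ The segment from $\varphi(x)$ to $\varphi(v)$ lies in both $\varphi(Q)$ and $\varphi(C).$ Its lift to $Q$ joins $x$ to $v,$ and its lift to $C$ joins $x$ to a vertex $u$ of $\Delta.$ Some deck transformation $\gamma$ takes the second lift to the first. Then $\gamma$ fixes $x$ and takes $u$ to $v,$ so it preserves $\Sigma_\Delta.$

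By convexity there is a unique shortest path from $x$ to $\Sigma_\Delta,$ and $\gamma$ fixes it pointwise. Since $\varphi$ does not increase distances, this path is the shortest path from $x$ to $\Delta$ inside $C.$ It is not contained in $\varphi^{-1}(\Theta),$ because this set meets $C$ in the boundaries of disjoint necks. Hence $\gamma$ is trivial and $v=u\in\Delta,$ a contradiction.
\end{proof}

It follows that, for every vertex $v$ of $\Omega,$ the set $\St(v)\cap\widetilde T$ lies in one tile or in two adjacent tiles of $\widetilde T.$ For $v\notin\widetilde T$ this is (I2), applied to a large subtree. For $v\in\widetilde T$ it follows from (I1), since $v$ lies in at most two tiles of $\widetilde T.$

\subsection*{Proof of Proposition \ref{pro:runs}}

The group $K$ is free and finitely generated. By Theorem \ref{thm:agol}(1) and (2), we may replace $G$ by a finite index subgroup containing $K$ which has two further properties. The star of each vertex meets at most one $G$--translate of $\widetilde T,$ whose stabiliser in $G$ is $K.$ Also, the pull-back of $\xi$ to $\widetilde T/K$ extends to a class in $H^1(\Omega/G;\ZZ).$

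Now pass to a finite cover whose injectivity radius exceeds ten times the diameter of a tile. Then pass to a further finite cover $N$ as in Theorem \ref{thm:agol}(3). The manifold $N$ and all its covers are polyhedral. The image $T_N$ of $\widetilde T$ in $N$ is an embedded finite cover of $T.$ Orient $N$ compatibly with it.

The junctions of $T_N$ are the vertices of a finite directed graph whose edges are the lifts of the maps $\beta_j.$ A directed cycle of length $m$ over a track of direction $\varepsilon$ has $\xi$--value $\varepsilon m.$ Choose a rational fibred class $\eta$ so close to the pull-back of $\xi$ that its value on each simple directed cycle is within $m/100$ of $\varepsilon m.$

The infinite cyclic cover of $N$ determined by $\eta$ is a product $S\times\RR.$ Scale the height so that each deck transformation raises it by its $\eta$--value, and let $t$ be the positive generator. The runs of the proposition are the runs in the preimage $\widehat T$ of $T_N.$ Property (2) holds by construction. Property (3) holds since a directed path is a union of simple directed cycles and a path of bounded length.

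No directed cycle lifts to a closed path in $\widehat T,$ so a run never returns to a junction. Each copy of $I_1$ or $I_{12}$ contains one junction, and each branch determines its two junctions. Hence runs are embedded, which gives (1). Runs of different types lie over different tracks, so they are disjoint.

Let $A$ be the union of two such runs. Consider a gallery in $\widehat T$ without backtracking which leaves $A$ and later returns to it. It must traverse a whole branch or a whole connector outside $A,$ so it contains at least ten tiles outside $A.$ The components of the preimage of $A$ in $\widetilde T$ are therefore subtrees which are at least ten tiles apart. By the observation after Lemma \ref{lem:insulated} and the choice of $G,$ the star of a vertex of $\Omega$ meets at most one component of the preimage of $A.$ Stars embed in $S\times\RR,$ so (I1) and (I2) for $A$ follow from Lemma \ref{lem:insulated}.\qed


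\section{Proofs of Theorem \ref{thm:main} and its corollaries}
\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thm:main}}

Keep the notation of Proposition \ref{pro:runs}. Let $n$ be a large integer and $L=n\lambda.$ Below, $O(1)$ denotes a quantity bounded independently of $n$ and of all words chosen.

\medskip
\emph{Step 1. A sphere with few tetrahedra.}
Choose a finite, strongly connected union $Z$ of tiles which contains every tile meeting $S\times\{0\}.$ Cone off each tile of $Z.$ Subdivide further so that $S\times\{0\}$ becomes a subcomplex, without changing any face of a tile outside $Z.$ Give $t^nZ$ the translated triangulation. Then $V=S\times[0,L]$ is a polyhedral complex. Let $V^*$ be a second copy of it.

Join the tops of $V$ and $V^*$ by a collar $S\times[0,1].$ The union is a product, and it identifies the two bottoms by the identity of $S.$ Attach to the bottoms the two handlebodies of a fixed Heegaard splitting of $S^3$ with surface $S.$ Triangulate the collar and the handlebodies so that their boundaries are full and carry the given triangulations. The combinatorial types of these three triangulations can be chosen independently of $n.$ Arrange also that some tetrahedron $\tau_0$ lies in the interior of the first handlebody.

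By Lemma \ref{lem:full}, the result is a polyhedral decomposition $X_n$ of $S^3$ into icosahedra and $O(1)$ tetrahedra. Orient it compatibly with $V,$ so that $V^*$ has the opposite orientation.

The tetrahedra form three \emph{clusters}, one around each handlebody and one around the collar. Each cluster is strongly connected. Indeed, a tetrahedron of $Z\cap V$ is joined within $Z$ to a tetrahedron outside $V,$ and the gallery can be followed until it first crosses $S\times\{0\}$; the same applies to $t^nZ.$ The first cluster remains strongly connected if $\tau_0$ is omitted.

\medskip
\emph{Step 2. Routes.}
Fix $b>\lambda$ such that $|h|\le b$ on $Z,$ the height varies by at most $b$ over a block of a run, and no run loses more than $b$ in height against its direction. A \emph{route} in $X_n$ has seven stages:
\begin{enumerate}
\item a downward run in $V,$ starting at a prescribed height;
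\item the cluster at the bottom of $V$;
\item an upward run in $V$;
\item the cluster around the collar;
\item a downward run in $V^*$;
\item the cluster at the bottom of $V^*$;
\item an upward run in $V^*.$
\end{enumerate}
The runs in $V$ have sign $1$ and those in $V^*$ have sign $-1.$ So all of them preserve orientation in $X_n,$ and two runs in the same copy have different types.

A run which follows a cluster starts with a block at distance between $3b$ and $6b$ in height from the relevant end of $V$ or $V^*.$ It is stopped as soon as it comes within $3b$ of the other end. The first run is stopped by the same rule. Thus the runs avoid $Z$ and $t^nZ.$ During a run, the route \emph{accepts} any letter, by Proposition \ref{pro:runs}(2).

When a run stops, the next cluster is crossed as follows. Choose the first block of the following run. Prolong the finished run forwards, and this block backwards, until they first reach a tile of $Z$ or $t^nZ.$ Cone off the $O(1)$ intermediate icosahedra, and add the new tetrahedra to the cluster. By parts (1) and (4) of Proposition \ref{pro:runs}, this does not disturb any run of the route, past or future.

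The enlarged cluster is strongly connected. Apply Lemma \ref{lem:gallery} to it, from the exit face of the finished run to the entry face of the next. Insert the subdivision of Lemma \ref{lem:block} in each tetrahedron of the resulting gallery. Since the runs preserve orientation, the gluings at the two ends of the gallery are letters as well. Thus, while it crosses a cluster, the route \emph{dictates} $O(1)$ letters.

If a route is ended during its last stage, it defines a word $w,$ a subdivision $X$ of $X_n,$ and a map $f\co\C(w)\to X.$ The pair $(X,f)$ is a host. To see this, note that the complex is polyhedral before the subdivisions of Lemma \ref{lem:block} are inserted, and that the outer tiles are tiles of this complex. Each inserted subdivision has simplicial 2--skeleton, and meets the rest of the complex in the unchanged boundary of its tetrahedron. So the 2--skeleton of $X$ is simplicial. An outer tile meets such a tetrahedron in a simplex, and hence meets every simplex inside it in a face.

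There is a constant $c_1,$ independent of $n,$ such that each tile of $\C(w)$ more than $c_1$ blocks away from the cluster stages is clean for $f.$ Indeed, by Proposition \ref{pro:runs}(3) the image of such a tile is far in height from all tetrahedra. Near it, $X$ agrees with $S\times\RR,$ and the image of $f$ agrees with the union of two runs of different types. So (C1) holds because runs are embedded and disjoint, (C2) follows from (I1), and (C3) follows from (I2).

\medskip
\emph{Step 3. Two routes spelling the same word.}
Take two copies of $X_n,$ and start routes in them at heights $L/4+O(1)$ and $L/2+O(1)$ respectively. Omit $\tau_0$ from the first cluster of the first copy. In the second copy omit nothing.

Advance the two routes simultaneously, one block at a time. If one route dictates a letter, give that letter to the other. If neither does, give both the same arbitrary letter. By Proposition \ref{pro:runs}(3), for large $n,$ the first route is in a cluster only at times within $L/20$ of
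\[
L/4,\qquad 5L/4,\qquad 9L/4,
\]
and the second only at times within $L/20$ of
\[
L/2,\qquad 3L/2,\qquad 5L/2.
\]
These estimates hold whichever letters are accepted. So the routes never dictate at the same time, and the procedure is well defined. End both routes after $\lfloor 11L/4\rfloor$ blocks. At this time both are in their last stage.

We obtain two hosts $(X,f)$ and $(X',f')$ for the same chain $\C(w).$ The cluster stages of one route are at least $L/10$ blocks away from those of the other. So for large $n,$ each tile of $\C(w)$ is clean for $f$ or for $f'.$ Every tetrahedron has been absorbed into the image of the chain, except for $\tau_0$ in the first copy. All other outer tiles are icosahedra. Proposition \ref{pro:exchange} now gives the required decomposition of $S^3.$\qed

\subsection*{Proof of Corollary \ref{cor:manifolds}}

Remove the interior of the tetrahedron from the sphere of Theorem \ref{thm:main}. This leaves a polyhedral 3--ball $D_0$ consisting of icosahedra, whose boundary is that of a tetrahedron. The boundary is full, since every other cell of the sphere meets the tetrahedron in a face. Given a 3--manifold, choose a simplicial triangulation and replace each tetrahedron by a copy of $D_0.$ The result is polyhedral by Lemma \ref{lem:full}.\qed

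\subsection*{Proof of Corollary \ref{cor:tilings}}

The barycentric subdivision of the cubical tiling is the chamber complex of a reflection group. Subdivide one chamber as a piecewise linear copy of $D_0,$ and apply the group. This proves (1).

For (2), a tiling is grown by closing up one vertex at a time, in the spirit of \cite{GMS}. Suppose $U$ is a polyhedral 4--ball consisting of 600--cells. Let $v$ be a vertex of the simplicial 3--sphere $\partial U,$ with link $E$ in $\partial U.$ Replace each tetrahedron in the cone on $E$ by a copy of $D_0.$ This gives a polyhedral 3--ball $D$ consisting of icosahedra, with full boundary $E.$

For each icosahedron $I$ of $D,$ take a 600--cell $P_I$ and identify the link of one of its vertices with $\partial I.$ Call this vertex $v,$ and glue the $P_I$ along the cones with apex $v$ over the common faces of the icosahedra. Call the result $U'.$ Since $P_I\cap P_J=v*(I\cap J),$ it is polyhedral.

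Each $P_I$ is homeomorphic to the cone $v*I$ by a map which is the identity on $v*\partial I.$ So $U'$ is a 4--ball containing the 3--ball $v*E$ in its boundary. This subcomplex is full, because it meets $P_I$ in $v*(I\cap E).$ Glue $U'$ to $U$ along $v*E.$ The result is a 4--ball, it is polyhedral by Lemma \ref{lem:full}, and it contains $v$ in its interior.

Start with a single 600--cell, and treat the vertices in the order of their creation. Every vertex eventually becomes interior, so the union is locally finite, and each of the balls lies in the interior of a later one. The union is therefore an increasing union of open 4--cells, and is homeomorphic to $\RR^4$ by \cite{Br}.\qed


\end{document}
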